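\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sbq}{\subseteq}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Transitivity of bisimilarity and Lebesgue measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{labelled Markov process (LMP)} is a measurable space with one Markov kernel for each label. Two LMP are \emph{bisimilar} when both are images of a third under maps that preserve transition probabilities. For countably many labels and analytic state spaces this relation is transitive, by the semipullback theorems of Edalat and Doberkat, which Pachl and S\'anchez Terraf extended to universally measurable spaces.

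We settle the problem of transitivity for the usual model of stochastic control, where states and labels form standard Borel spaces and the transition law is Borel. Bisimilarity is transitive on this class if and only if every hyperprojective set of reals is Lebesgue measurable. On processes of finite horizon, it is transitive if and only if every projective set is Lebesgue measurable. Hence transitivity is not provable in ZFC, and it is equiconsistent with an inaccessible cardinal.

Our construction also shows, in ZFC, that Larsen--Skou bisimilarity on such a process can be a complete coinductive set, so that no logic with a projective satisfaction relation characterizes it.
\end{abstract}
\maketitle

\section{Introduction}

Labelled Markov processes describe systems that answer the actions of their environment by random moves in a continuous state space \cite{DEP}. A \emph{labelled Markov process (LMP)} with label set $L$ is a triple $\bS=(S,\Sigma,\{\tau_a:a\in L\})$, where $(S,\Sigma)$ is a measurable space and each $\tau_a$ is a subprobability kernel from $S$ to $S$. We write $\tau_a(s)$ for the measure $\tau_a(s,\cdot)$, and say that $s$ \emph{enables} $a$ if $\tau_a(s)\neq0$.

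\begin{defi}\label{def:bisim}
A \emph{zigzag map} $f\colon\bS\to\bS'$ is a measurable map such that $f_*\tau_a(s)=\tau'_a(f(s))$ for all $s\in S$ and $a\in L$. A \emph{zigzag morphism} is a surjective zigzag map. Two LMP $\bS,\bS'$ are \emph{bisimilar} if there is a \emph{span} $\bS\leftarrow\bT\rightarrow\bS'$ of zigzag morphisms. The LMP $\bT$ is the \emph{vertex} of the span.
\end{defi}

Bisimilarity is meant to express equality of behavior, so it ought to be transitive. Finding out when this is so is one of the basic problems of the subject; see \cite{PST}. The known method is to complete cospans $\bS\to\mathbf U\leftarrow\bS'$ to commutative squares, called \emph{semipullbacks}. Edalat \cite{Edalat} did this for analytic spaces and universally measurable kernels, Doberkat \cite{Dob} for analytic spaces and Borel kernels, and Pachl and S\'anchez Terraf \cite{PST} for separable universally measurable spaces. When $L$ is countable, a countable modal logic supplies a cospan to which these theorems apply \cite{DEP,DDLP}. On analytic spaces, bisimilarity then coincides with logical equivalence and is therefore transitive. Some regularity is needed: S\'anchez Terraf \cite{ST11} obtained counterexamples by adding a non-measurable set to the $\sigma$-algebra of states, and showed that they may consistently have projective state spaces. The various bisimilarities on general spaces are compared in \cite{MST24}.

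The Markov decision processes of dynamic programming and control \cite{Blackwell,BS} have standard Borel state spaces, but usually a continuum of actions. The method above then breaks down, since the quotient by logical equivalence need not be countably separated. Indeed, Fijalkow, Klin and Panangaden \cite{FKP} showed that the logical characterization of bisimilarity can fail for uncountably many labels, and recovered it under a continuity assumption; see also \cite{CFKP}. To our knowledge, it has not been determined whether bisimilarity is transitive for these processes, or whether a richer logic characterizes it.

In this paper we answer both questions. Transitivity of bisimilarity for Borel processes turns out to be \emph{equivalent} to the Lebesgue measurability of all hyperprojective sets. It is false in G\"odel's constructible universe and true in Solovay's model, and its consistency requires an inaccessible cardinal. In contrast with \cite{ST11}, the processes being compared contain nothing but Borel sets and Borel maps. We also show that every coinductive set reduces to bisimilarity, which excludes all logics with a projective semantics. Earlier work on the complexity of bisimilarity \cite{ST17,MST26} concerns processes with internal nondeterminism and stays at the level of analytic sets. An LMP has no such nondeterminism, and we obtain existential quantifiers from the choice of a coupling instead.

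Section~\ref{sec:statement} states the main theorem. Section~\ref{sec:prelim} collects facts on thick sets, gluing of kernels and inductive definitions, and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:appl} we treat logical characterization, and then the effect of restricting the vertex in Definition~\ref{def:bisim}. Transitivity remains independent of ZFC if the vertex must be universally measurable jointly in states and labels. It becomes provable if joint measurability is required in the strict sense. The counterexamples in Section~\ref{sec:counter} show that this last requirement excludes even some Borel bisimulations, and that the relational definition of Larsen and Skou has the opposite defect.

\section{Borel labelled Markov processes}
\label{sec:statement}

We work in ZFC. Let $\C=2^\N$, and let $L$ be an uncountable standard Borel space, with $\sigma$-algebra $\B(L)$. Every standard Borel space embeds in $L$, and unused labels can be given the zero kernel. So in examples we may use any standard Borel space of labels.

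\begin{defi}
An LMP is \emph{Borel} if $S$ is a standard Borel space and $(s,a)\mapsto\tau_a(s,Q)$ is Borel for every Borel $Q\sbq S$. It has \emph{finite horizon} if there are $N\in\N$ and a Borel map $h\colon S\to\{0,\dots,N\}$ such that each $\tau_a(s)$ is concentrated on $\{t:h(t)<h(s)\}$.
\end{defi}

States $s$ of $\bS$ and $s'$ of $\bS'$ are \emph{bisimilar}, written $s\sim s'$, if there are an LMP $\bT$, zigzag maps $f\colon\bT\to\bS$ and $f'\colon\bT\to\bS'$, and a state $t$ with $f(t)=s$ and $f'(t)=s'$. Taking direct sums of vertices, we see that two LMP are bisimilar exactly when each state of either one is bisimilar to some state of the other.

We also use the relational notion that comes from Larsen and Skou \cite{LS,DDLP}. Given $R\sbq S\times S$, a set $Q\sbq S$ is \emph{$R$-closed} if $s\in Q\Leftrightarrow t\in Q$ for all $(s,t)\in R$. The relation $R$ is a \emph{state bisimulation} if $\tau_a(s,Q)=\tau_a(t,Q)$ whenever $(s,t)\in R$, $a\in L$, and $Q\in\Sigma$ is $R$-closed. The union $\approx$ of all state bisimulations is an equivalence relation and a state bisimulation, called \emph{state bisimilarity}. Within one LMP,
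\begin{equation}\label{eq:state}
s\sim t\implies s\approx t.
\end{equation}
Indeed, let $f,f'\colon\bT\to\bS$ be zigzag maps and let $R$ be the range of $(f,f')$. Every $R$-closed set has the same preimage under $f$ and $f'$, so $R$ is a state bisimulation.

Next we recall the classes of sets involved. Let $y$ range over a standard Borel space $Y$ and $Q$ over its subsets. A \emph{positive formula} $\phi(y,Q)$ is built from Borel conditions and conditions $g(x_1,\dots,x_n)\in Q$, with $g$ Borel, by means of $\wedge$, $\vee$ and quantifiers over non-empty standard Borel spaces. The formulas in which $Q$ does not occur define exactly the projective sets. The operator $Q\mapsto\{y:\phi(y,Q)\}$ is monotone, so it has a greatest fixed point, namely the union of all sets contained in their images.

A set is \emph{coinductive} if it is the preimage of such a greatest fixed point under a Borel map. It is \emph{inductive} if its complement is coinductive, and \emph{hyperprojective} if it is both. These are the boldface classes of \cite[7C]{Mos09}. All these sets are definable from reals and belong to the inner model $\mathsf L(\mathbb R)$.

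Our main result is the following.

\begin{thm}\label{th:main}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Bisimilarity is a transitive relation on Borel LMP.
\item Bisimilarity is a transitive relation on states of Borel LMP.
\item Every hyperprojective subset of $[0,1]$ is Lebesgue measurable.
\end{enumerate}
The same holds for Borel LMP of finite horizon, with ``projective'' in place of ``hyperprojective''.
\end{thm}

\begin{cor}
Bisimilarity of Borel LMP is not transitive under the axiom of constructibility, and it is transitive if there is a supercompact cardinal. Over ZFC, its transitivity is equiconsistent with the existence of an inaccessible cardinal. The same holds for finite horizon.
\end{cor}

\begin{proof}
Constructibility gives a non-measurable $\Delta^1_2$ set \cite[5A]{Mos09}. A supercompact cardinal makes all sets of reals in $\mathsf L(\mathbb R)$ measurable \cite{SW}. From an inaccessible cardinal, Solovay \cite[Thm.~2]{Sol} obtained a model of ZFC in which every set of reals definable from a real is measurable. Conversely, if all $\boldsymbol\Sigma^1_3$ sets are measurable, then $\omega_1$ is inaccessible in the constructible universe \cite{She}.
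\end{proof}

We have already seen that (b) implies (a). To prove (c)$\Rightarrow$(b), we replace two arbitrary spans by canonical ones, described by coinductive sets of full outer measure, and glue these over the middle process. Hypothesis (c) ensures that the sets in question still have full outer measure after countably many of them are intersected. To prove (a)$\Rightarrow$(c), we encode a game with real moves in a Borel LMP, so that the winning positions correspond to bisimilar pairs.

\section{Preliminaries}
\label{sec:prelim}

For a standard Borel space $Y$, let $\Delta(Y)$ be the standard Borel space of subprobability measures on $Y$. Products carry the product $\sigma$-algebra and subsets the trace $\sigma$-algebra, unless we say otherwise. Analytic sets are universally measurable, and if $A\sbq X\times Y$ is analytic, then so is $\{(x,\mu,r):\mu(A_x)>r\}$ \cite[21.10, 29.26]{Kec}.

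Let $\mu$ be a finite measure on a measurable space $Y$. A set $A\sbq Y$ is \emph{$\mu$-thick} if every measurable set disjoint from $A$ is null. In that case $B\cap A\mapsto\mu(B)$ is a well-defined measure on $A$. Likewise, a kernel into $Y$ induces a kernel into $A$ if $A$ is thick for all of its values.

\begin{lem}\label{lem:thick}
Let $g\colon Y\to Y'$ be measurable.
\begin{enumerate}
\item If $A$ is $\mu$-thick, then $g(A)$ is $g_*\mu$-thick.
\item If $Y,Y'$ are standard Borel and $A'$ is $g_*\mu$-thick, then $g^{-1}(A')$ is $\mu$-thick.
\end{enumerate}
\end{lem}

\begin{proof}
The first item is immediate. For the second, let $B$ be Borel and disjoint from $g^{-1}(A')$. Then $g(B)$ is analytic and disjoint from $A'$, hence $g_*\mu$-null. So $\mu(B)=0$.
\end{proof}

The next lemma iterates the conditionally independent coupling used by Edalat \cite{Edalat}. Our trees have a root $o$, and every other node $i$ has a parent $i^-$ and finite distance from $o$. A node may have uncountably many children. A \emph{subtree} contains $o$ and is closed under taking parents.

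\begin{lem}\label{lem:glue}
Let $I$ be a tree, $Y_i$ \textup($i\in I$\textup) non-empty standard Borel spaces, and $p_i\colon Y_i\to Y_{i^-}$ \textup($i\neq o$\textup) Borel maps. Let $\mu_i$ be subprobability kernels from a measurable space $\Omega$ to $Y_i$ such that $(p_i)_*\mu_i^\omega=\mu_{i^-}^\omega$. Then there is a kernel $m$ from $\Omega$ to $\prod_iY_i$ such that $m^\omega$ has marginals $\mu_i^\omega$ and, for each $i\ne o$, the equality $p_i(y_i)=y_{i^-}$ holds $m^\omega$-almost everywhere.
\end{lem}

\begin{proof}
The measures $\mu_i^\omega$ have a common total mass, which is measurable in $\omega$. We put $m^\omega=0$ where it vanishes and normalize elsewhere, so we may assume that it is $1$. By disintegration with a parameter \cite[Prop.~7.27]{BS}, there are probability kernels $\kappa_i$ from $\Omega\times Y_{i^-}$ to $Y_i$ such that
\[
\mu_i^\omega(p_i^{-1}(A)\cap B)=\int_A\kappa_i^{\omega,y}(B)\,\mu^\omega_{i^-}(dy)
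\]
for all Borel $A,B$. On a finite subtree, draw $y_o$ from $\mu_o^\omega$ and then each $y_i$ from $\kappa_i^{\omega,y_{i^-}}$, parents before children. By induction, $(y_{i^-},y_i)$ has the law of $(p_i(y),y)$ under $\mu_i^\omega$. These finite-dimensional laws are consistent and measurable in $\omega$. Kolmogorov's extension theorem gives $m^\omega$, and the $\pi$-$\lambda$ theorem shows that $m$ is a kernel.
\end{proof}

We need the following facts from the theory of inductive definitions.

\begin{lem}[{\cite{Mos74}, \cite[7C]{Mos09}}]\label{lem:ind}
The class of inductive sets contains the projective sets. It is closed under Borel preimages, countable unions and intersections, and both quantifiers over standard Borel spaces, but not under complements. For every inductive $P\sbq Y$ there is a map $\operatorname{rk}\colon Y\to\mathrm{Ord}\cup\{\infty\}$ such that $P=\{y:\operatorname{rk}(y)<\infty\}$ and the two relations
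\[
\operatorname{rk}(y)<\operatorname{rk}(y'),\qquad y\in P\ \wedge\ \operatorname{rk}(y)\le\operatorname{rk}(y')
\]
are inductive. \qed
\end{lem}

\begin{lem}\label{lem:filter}
Let $Y$ be standard Borel, $\mu\in\Delta(Y)$, and let $A_n\sbq Y$ \textup($n\in\N$\textup) be $\mu$-thick. Then $\bigcap_nA_n$ is $\mu$-thick in each of the following cases:
\begin{enumerate}
\item the $A_n$ are projective, and all projective subsets of $[0,1]$ are Lebesgue measurable;
\item the $A_n$ are coinductive, and all hyperprojective subsets of $[0,1]$ are Lebesgue measurable.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\mu$ is a probability measure, and hence the image of Lebesgue measure under a Borel map $g\colon[0,1]\to Y$. If $g^{-1}(A)$ is Lebesgue measurable, then it and its complement contain Borel sets of total measure $1$. Their images are analytic subsets of $A$ and $Y\sm A$ of total $\mu$-measure $1$, so $A$ is $\mu$-measurable. This proves (1). It also shows that in case (2) all hyperprojective subsets of $Y$ are $\mu$-measurable.

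In case (2), let $B$ be a Borel set disjoint from $\bigcap_nA_n$. We use the standard reduction argument. Take $\operatorname{rk}$ for the inductive set $\{(y,n):y\in B\sm A_n\}$, and let $B_n$ consist of those $y\in B\sm A_n$ for which
\[
\forall k\ \operatorname{rk}(y,n)\le\operatorname{rk}(y,k)\quad\text{and}\quad\forall k<n\ \operatorname{rk}(y,n)<\operatorname{rk}(y,k).
\]
The sets $B_n$ are inductive and partition $B$. They are therefore hyperprojective, and so $\mu$-measurable. Each $B_n$ misses the thick set $A_n$, so it is null. Hence $\mu(B)=0$.
\end{proof}

Finally, we put coinductive sets in a normal form. A \emph{game} consists of a standard Borel space $Z$ of positions, two distinct terminal positions $\top,\bot\in Z$, and a Borel map $F\colon Z^\circ\times\C\times\C\to Z$, where $Z^\circ=Z\sm\{\top,\bot\}$. Its \emph{winning set} is the largest $W\sbq Z\sm\{\bot\}$ such that
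\begin{equation}\label{eq:win}
\forall z\in W\cap Z^\circ\ \ \forall a\in\C\ \ \exists b\in\C\quad F(z,a,b)\in W.
\end{equation}
The game is \emph{bounded} if there is a bounded Borel map $d\colon Z\to\N$ with $d(F(z,a,b))<d(z)$ for all $z\in Z^\circ$ and $a,b\in\C$.

\begin{lem}\label{lem:game}
Every coinductive $A\sbq Y$ has the form $e^{-1}(W)$, where $W$ is the winning set of a game and $e\colon Y\to Z$ is Borel. If $A$ is projective, the game can be chosen bounded.
\end{lem}

\begin{proof}
We may assume that $A$ is the greatest fixed point of a positive formula $\phi$, and we use the usual evaluation game. A non-terminal position is a subformula of $\phi$ together with values for its free variables. At a conjunction or a universal quantifier, $a$ selects the conjunct or the value of the variable, through a fixed Borel surjection from $\C$. At a disjunction or an existential quantifier, $b$ does so. A Borel condition leads to $\top$ or $\bot$ according to its truth value. A condition $g(\bar x)\in Q$ leads to $e(g(\bar x))$, where $e(y)=(\phi,y)$.

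The positions that are true for $Q=A$, together with $\top$, satisfy \eqref{eq:win}. So $A\sbq e^{-1}(W)$. Conversely, by induction on subformulas, every position in $W\cap Z^\circ$ is true for $Q=e^{-1}(W)$. Thus $e^{-1}(W)$ is contained in its image under the operator of $\phi$, and hence in $A$. If $Q$ does not occur in $\phi$, each move leads to a proper subformula or a terminal position, so the game is bounded.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{From measurability to transitivity}

Let $\bS_1,\bS_2$ be Borel LMP, with kernels $\tau_{1a},\tau_{2a}$. We record the behavior of a span along a word of labels by a nested distribution, in the manner of the belief hierarchies of \cite{MZ}. Put
\[
X_0=S_1\times S_2,\qquad X_{n+1}=X_0\times\Delta(X_n).
\]
Let $\rho\colon X_n\to X_0$ be the identity for $n=0$ and the first projection otherwise. Define Borel truncation maps $p\colon X_{n+1}\to X_n$ by $p(x,\mu)=x$ for $n=0$, and $p(x,\mu)=(x,p_*\mu)$ for $n>0$.

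Let $L^*$ be the set of finite words over $L$, and $\ep$ the empty word. A family of sets $G_w\sbq X_{|w|}$ ($w\in L^*$) is \emph{admissible} if the following hold for all $w$ and all $y\in G_w$.
\begin{enumerate}[label=(A\arabic*)]
\item If $w=av$ with $a\in L$, and $y=((s_1,s_2),\mu)$, then the marginals of $\rho_*\mu$ are $\tau_{1a}(s_1)$ and $\tau_{2a}(s_2)$.
\item In the same situation, $G_v$ is $\mu$-thick.
\item For every $b\in L$ there is $y'\in G_{wb}$ with $p(y')=y$.
\end{enumerate}

\begin{lem}\label{lem:G}
There is a largest admissible family $G$. Each $G_w$ is coinductive, and $s_1\sim s_2$ implies $(s_1,s_2)\in G_\ep$.
\end{lem}

\begin{proof}
Regard a family as a subset of the standard Borel space $\bigoplus_nL^n\times X_n$. Fix a compatible Polish topology on $\bigoplus_nX_n$. By inner regularity, (A2) says
\[
\text{for every compact }D,\quad \mu(D)=0\ \vee\ \exists y'\,(y'\in D\wedge y'\in G_v).
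\]
The compact sets form a standard Borel space, and $\mu(D)$ is Borel in $(\mu,D)$. So (A1)--(A3) are expressed by a positive formula, whose greatest fixed point is the largest admissible family. Its sections $G_w$ are coinductive.

Given zigzag maps $f_j\colon\bT\to\bS_j$, where $\bT$ has kernels $\tau_a$, define measurable maps $\theta_w\colon T\to X_{|w|}$ by
\[
\theta_\ep=(f_1,f_2),\qquad\theta_{av}(t)=\bigl(\theta_\ep(t),(\theta_v)_*\tau_a(t)\bigr).
\]
Then $\rho\theta_w=\theta_\ep$, and $p\theta_{wb}=\theta_w$ by induction on $|w|$. The family $(\theta_w(T))_w$ therefore satisfies (A1) and (A3), and it satisfies (A2) by Lemma~\ref{lem:thick}(1). Hence $\theta_\ep(T)\sbq G_\ep$.
\end{proof}

\begin{lem}\label{lem:finite}
If $\bS_1$ has finite horizon, then each $G_w$ is projective.
\end{lem}

\begin{proof}
Let $h$ witness finite horizon, and put $h(y)=h(s_1)$ when $\rho(y)=(s_1,s_2)$. If $y=(x,\mu)$ satisfies (A1), then $\mu$ is concentrated on $\{y':h(y')<h(y)\}$. Define Borel maps $\iota\colon X_n\to X_{n+1}$ by $\iota(x)=(x,0)$ for $n=0$, and $\iota(x,\mu)=(x,\iota_*\mu)$ for $n>0$. Then $p\iota$ is the identity and $\rho\iota=\rho$.

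We claim that $y=\iota p(y)$ whenever $y=(x,\mu)\in G_{av}$ and $h(y)\le|v|$. If $v=\ep$, this holds because $\mu=0$. Otherwise, by induction on $|v|$, the Borel set $\{y':h(y')<|v|,\ y'\neq\iota p(y')\}$ misses $G_v$. It is null by (A2), so $(\iota p)_*\mu=\mu$, which proves the claim. Together with (A3), the claim gives
\begin{equation}\label{eq:iota}
y\in G_v\ \text{ and }\ h(y)\le|v|\implies\iota(y)\in G_{vb}\ \text{ for all }b\in L.
\end{equation}

Let $G^+_w$ be obtained by adding to $G_w$ all $y$ with $h(y)<|w|$ that satisfy (A1) and (A2) with respect to $G$. For such a $y=(x,\mu)$, with $w=av$, the set $\{y'\in G_v:h(y')\le|v|\}$ is $\mu$-thick. By \eqref{eq:iota} and Lemma~\ref{lem:thick}(1), $G_{vb}$ is $\iota_*\mu$-thick. So $\iota(y)\in G^+_{wb}$, and $p\iota(y)=y$. Thus $G^+$ is admissible, and $G^+=G$.

Now let $G^{k,n}=\{(w,y):|w|=n,\ h(y)=k,\ y\in G_w\}$. We show by induction on $k$ that these sets are projective. For $n>k$, we have just proved that $G^{k,n}$ is defined by (A1) and (A2) alone, and these conditions involve only the sets $G^{k',n-1}$ with $k'<k$. For $n\le k$, since $G$ is a fixed point, $G^{k,n}$ is defined by (A1)--(A3), which involve in addition only $G^{k,n+1}$. Downward induction on $n$ finishes the proof.
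\end{proof}

Let $\bS_3$ be a third Borel LMP. Let $X'_n$ and $G'$ be the spaces and the largest admissible family for the pair $\bS_2,\bS_3$.

\begin{lem}\label{lem:compose}
Assume that all hyperprojective sets are Lebesgue measurable, or that the three processes have finite horizon and all projective sets are Lebesgue measurable. If $(s_1,s_2)\in G_\ep$ and $(s_2,s_3)\in G'_\ep$, then $s_1\sim s_3$.
\end{lem}

\begin{proof}
Form a tree $I$ from a root $o$ and two copies $\{w\}$ and $\{w'\}$ of $L^*$. The children of $o$ are $\ep$ and $\ep'$, and in each copy the parent of a non-empty word is obtained by deleting its last letter. Put
\[
Y_o=H_o=S_2,\qquad Y_w=X_{|w|},\quad H_w=G_w,\qquad Y_{w'}=X'_{|w|},\quad H_{w'}=G'_w.
\]
Let $p_\ep$ and $p_{\ep'}$ be the projections to $S_2$, and let all other $p_i$ be the truncation maps. For a subtree $J$, define
\[
T_J=\Bigl\{y\in\prod_{i\in J}H_i:\ p_i(y_i)=y_{i^-}\text{ for all }i\in J\sm\{o\}\Bigr\},
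\]
and let $T=T_I$. By (A3) and recursion on the levels of the tree,
\begin{equation}\label{eq:extend}
\text{if }\ep,\ep'\in J,\text{ then every element of }T_J\text{ extends to an element of }T.
\end{equation}

We make $T$ into an LMP. Fix $a\in L$. For $t\in T$, let $\mu_w^t$ and $\mu^t_{w'}$ be the measure components of $t_{aw}$ and $t_{(aw)'}$, and let $\mu_o^t=\tau_{2a}(t_o)$. Each $\mu_i$ is a kernel from $T$ to $Y_i$. We have $(p_i)_*\mu_i^t=\mu^t_{i^-}$: for $i=\ep,\ep'$ this is (A1), and for the other nodes it follows from $p(t_{awb})=t_{aw}$ and its primed version. Let $m$ be the kernel from $T$ to $\prod_iY_i$ given by Lemma~\ref{lem:glue}.

We claim that $T$ is $m^t$-thick for every $t\in T$. Let $B$ be measurable with $m^t(B)>0$. There is a countable subtree $J$ containing $\ep,\ep'$ such that $B$ is the preimage of a Borel subset $B_J$ of the standard Borel space $\prod_{i\in J}Y_i$. Let $m_J$ be the marginal of $m^t$ on that space. By (A2), $H_i$ is $\mu_i^t$-thick, so by Lemma~\ref{lem:thick}(2) each set $\{y:y_i\in H_i\}$ with $i\in J$ is $m_J$-thick. These sets are coinductive by Lemma~\ref{lem:G}, and projective in the case of finite horizon by Lemma~\ref{lem:finite}. By Lemma~\ref{lem:filter}, their intersection is thick. The countably many Borel conditions $p_i(y_i)=y_{i^-}$ hold $m_J$-almost everywhere, so $T_J$ is thick and meets $B_J$. By \eqref{eq:extend}, $T$ meets $B$. This proves the claim.

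Hence $m$ induces a kernel $\tau_a$ from $T$ to $T$. Let $f_1(t)$ be the $S_1$-coordinate of $t_\ep$, and $f_3(t)$ the $S_3$-coordinate of $t_{\ep'}$. Then $(f_1)_*\tau_a(t)$ is the first marginal of $\mu^t_\ep$, which equals $\tau_{1a}(f_1(t))$ by (A1). So $f_1$ is a zigzag map, and likewise $f_3$. Finally, \eqref{eq:extend} for $J=\{o,\ep,\ep'\}$ gives $t\in T$ with $f_1(t)=s_1$ and $f_3(t)=s_3$.
\end{proof}

Lemmas~\ref{lem:G} and~\ref{lem:compose} prove (c)$\Rightarrow$(b) in both versions of Theorem~\ref{th:main}.

\subsection{Games as processes}
\label{sec:games}

A universal move of a game can be represented by the choice of a label. For the existential moves we use translations of the compact metrizable abelian group
\[
K=\{k\colon2^{<\N}\to\mathbb Z/2\ :\ k(\sigma)=k(\sigma0)+k(\sigma1)\text{ for all }\sigma\}.
\]
For $i=0,1$, let $K_i=\{k\in K:k(\ep)=i\}$, and let $\lambda_i$ be the normalized restriction of Haar measure to $K_i$. For $b\in\C$, let $g_b\in K_1$ be the indicator function of the set of initial segments of $b$. Let $k[b]=(k(b{\restriction}n))_{n\in\N}\in\C$ be the sequence of values of $k$ along $b$. Write $=^*$ for eventual equality of sequences. We use three properties.
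\begin{enumerate}[label=(K\arabic*)]
\item Translation by $g_b$ interchanges $\lambda_0$ and $\lambda_1$.
\item If $b'\ne b$, then $(k+g_{b'})[b]=^*k[b]$.
\item For each $k\in K_1$ there is a unique $b=\operatorname{br}(k)$ such that $k[b]$ is constantly $1$, and the map $\operatorname{br}$ is continuous.
\end{enumerate}
The first two are clear. The third holds because a node of value $1$ has exactly one child of value $1$.

Given a game $(Z,F)$ with winning set $W$, define a Borel LMP $\bM$ as follows. Its state space $M$ consists of the states $u(z,i)$, for $z\in Z$ and $i\in\{0,1\}$, and $v(z,a,k)$, for $z\in Z^\circ$, $a\in\C$ and $k\in K$. Its labels are $\dagger$, $(z,a)$ and $(z,a,b,c)$, for $z\in Z^\circ$ and $a,b,c\in\C$. The only transitions are the following, each of total mass $1$.
\begin{itemize}
\item Under $\dagger$, the state $u(\bot,1)$ moves to $u(\bot,0)$.
\item Under $(z,a)$, the state $u(z,i)$ moves to $v(z,a,k)$, where $k$ has law $\lambda_i$.
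\item Under $(z,a,b,c)$, the state $v(z,a,k)$ moves to $u(F(z,a,b),j)$, where $j=1$ if $k[b]=^*c$, and $j=0$ otherwise.
\end{itemize}
If the game is bounded by $d$, then $\bM$ has finite horizon: take $h(v(z,a,k))=2d(z)$ and $h(u(z,i))=2d(z)+1$, except that $h(u(\bot,0))=0$.

\begin{lem}\label{lem:win}
There is an LMP on a set $R\sbq M\times M$ such that both projections are zigzag morphisms, $R$ contains the diagonal, and $(u(z,0),u(z,1))\in R$ for every $z\in W$.
\end{lem}

\begin{proof}
Choose a \emph{strategy}, that is, a function $\beta\colon Z^\circ\times\C\to\C$ with $F(z,a,\beta(z,a))\in W$ for all $z\in W\cap Z^\circ$ and $a\in\C$. Let $R$ consist of the diagonal and the pairs
\[
\bigl(u(z,i),u(z,1-i)\bigr)\quad(z\in W),\qquad
\bigl(v(z,a,k),v(z,a,k+g_{\beta(z,a)})\bigr)\quad(z\in W\cap Z^\circ).
\]
The two components of any pair in $R$ enable the same labels. A diagonal pair moves along the diagonal. Under $(z,a)$, the pair $(u(z,i),u(z,1-i))$ moves to $(v(z,a,k),v(z,a,k+g_{\beta(z,a)}))$, where $k$ has law $\lambda_i$. This has the correct marginals by (K1).

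Under $(z,a,b,c)$, a pair of the last displayed kind moves coordinatewise. If $b\neq\beta(z,a)$, the result is a diagonal pair by (K2). If $b=\beta(z,a)$, the result is in $R$ because $F(z,a,b)\in W$.

Each of the labels $\dagger$ and $(z,a)$ is enabled by finitely many pairs, and each label $(z,a,b,c)$ acts by the restriction of a Borel map defined on a Borel set. So all the kernels are measurable, whatever the function $\beta$ is.
\end{proof}

\begin{lem}\label{lem:lose}
If $u(z,0)\approx u(z,1)$ in $\bM$, then $z\in W$.
\end{lem}

\begin{proof}
Let $W'=\{z:u(z,0)\approx u(z,1)\}$. State bisimilar states enable the same labels, so $\bot\notin W'$. Also $\top\in W'$, since $u(\top,0)$ and $u(\top,1)$ have no transitions. If $z\notin W'$, then $u(z,1)$ enables a label that no other state enables, except possibly $u(z,0)$. Therefore $\{u(z,1)\}$ is $\approx$-closed for all $z\notin W'$.

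It suffices to show that $W'$ satisfies \eqref{eq:win}. Suppose that $z\in W'\cap Z^\circ$ and $a\in\C$ are such that $F(z,a,b)\notin W'$ for every $b$. We show that the Borel set $Q=\{v(z,a,k):k\in K_1\}$ is $\approx$-closed.

Any state related to $v(z,a,k)$ enables the same labels, so it has the form $v(z,a,k')$. Fix $b$. Under $(z,a,b,k[b])$, the state $v(z,a,k)$ moves into the $\approx$-closed set $\{u(F(z,a,b),1)\}$. Then so does $v(z,a,k')$, which means that $k'[b]=^*k[b]$. As this holds for every $b$, (K3) gives $k+k'\notin K_1$. Hence $k(\ep)=k'(\ep)$, and $Q$ is $\approx$-closed.

But under $(z,a)$, the set $Q$ is reached with probability $0$ from $u(z,0)$ and with probability $1$ from $u(z,1)$. This contradicts $z\in W'$.
\end{proof}

\subsection{From transitivity to measurability}
\label{sec:failure}

Suppose that $A_0\sbq[0,1]$ is hyperprojective and not Lebesgue measurable, and put $A_1=[0,1]\sm A_0$. As in \cite{ST11}, we use a measure for which both sets are thick. Choose Borel sets $B_l\sbq A_l$ of maximal measure, and let $\nu$ be normalized Lebesgue measure on the non-null set $[0,1]\sm(B_0\cup B_1)$. Then $A_0$ and $A_1$ are $\nu$-thick.

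Apply Lemma~\ref{lem:game} to both sets, and join the two games by identifying their terminal positions. We obtain one game and Borel maps $e_0,e_1$ with $A_l=e_l^{-1}(W)$. Let $\bM$ be the associated process.

For $\gamma\in\{0,1\}^2$, define a Borel LMP $\bP_\gamma$ by adding to $\bM$ a state $r_\gamma$ and the states $q(x,\delta)$, for all $x\in[0,1]$ and $\delta=\delta_0\delta_1\in\{0,1\}^2$. There are new labels $*$ and $(x,l)$, for $l\in\{0,1\}$, with the following transitions.
\begin{itemize}
\item Under $*$, the state $r_\gamma$ moves to $q(x,\gamma)$, where $x$ has law $\nu$.
\item Under $(x,l)$, the state $q(x,\delta)$ moves to $u(e_l(x),\delta_l)$.
\end{itemize}
If $A_0$ is projective, the game can be chosen bounded, and then each $\bP_\gamma$ has finite horizon.

\begin{lem}\label{lem:fail}
$\bP_{00}$ is bisimilar to $\bP_{10}$, and $\bP_{10}$ is bisimilar to $\bP_{11}$, but $\bP_{00}$ is not bisimilar to $\bP_{11}$.
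\end{lem}

\begin{proof}
Let $\gamma,\gamma'$ differ only in coordinate $l$, with $\gamma_l=0$. Add to the LMP $R$ of Lemma~\ref{lem:win} all pairs $(q(x,\delta),q(x,\delta))$, the pairs $(q(x,\gamma),q(x,\gamma'))$ with $x\in A_l$, and the pair $(r_\gamma,r_{\gamma'})$. Pairs of $q$-states move coordinatewise. They land in $R$, because $e_l(x)\in W$ for $x\in A_l$. The pair $(r_\gamma,r_{\gamma'})$ moves to $(q(x,\gamma),q(x,\gamma'))$, where $x$ is drawn from the measure that $\nu$ induces on the thick set $A_l$. The two projections are zigzag morphisms onto $\bP_\gamma$ and $\bP_{\gamma'}$. This proves the first two assertions.

Suppose now that $f\colon\bT\to\bP_{00}$ and $g\colon\bT\to\bP_{11}$ are zigzag morphisms. Take $t$ with $f(t)=r_{00}$. Then $g(t)$ enables $*$, so $g(t)=r_{11}$. For $\tau_*(t)$-almost every $t'$, there are $x,x'$ with $f(t')=q(x,00)$ and $g(t')=q(x',11)$. Fix one such $t'$. Its two images enable the same labels, so $x=x'$. In the same way, for each $l$ the label $(x,l)$ yields a state $t_l$ with
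\[
f(t_l)=u(e_l(x),0),\qquad g(t_l)=u(e_l(x),1).
\]
Transitions from the measurable set $f^{-1}(M)\cap g^{-1}(M)$ are concentrated on that set, so it carries an LMP on which $f$ and $g$ are zigzag maps into $\bM$. Thus $u(e_l(x),0)\sim u(e_l(x),1)$ in $\bM$. By \eqref{eq:state} and Lemma~\ref{lem:lose}, $e_l(x)\in W$ for both values of $l$. So $x\in A_0\cap A_1$, a contradiction.
\end{proof}

This proves (a)$\Rightarrow$(c) in both versions, and completes the proof of Theorem~\ref{th:main}. Observe that the two vertices in Lemma~\ref{lem:fail} are relations with the trace of the product $\sigma$-algebra. So the failure of transitivity persists if only such vertices are allowed.

\section{Application to the problem of bisimulation}
\label{sec:appl}

\subsection{Logical characterization}

The processes of Section~\ref{sec:games} determine the complexity of state bisimilarity in ZFC.

\begin{thm}\label{th:complexity}
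\leavevmode
\begin{enumerate}
\item For every coinductive $A\sbq Y$ there are a Borel LMP and Borel maps $u_0,u_1$ from $Y$ to its states such that
\[
y\in A\iff u_0(y)\sim u_1(y)\iff u_0(y)\approx u_1(y).
\]
If $A$ is projective, the LMP can be chosen of finite horizon.
\item State bisimilarity on a Borel LMP is coinductive. So is bisimilarity, if all hyperprojective sets are Lebesgue measurable.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take $e$ from Lemma~\ref{lem:game}, put $u_i(y)=u(e(y),i)$, and apply Lemma~\ref{lem:win}, \eqref{eq:state} and Lemma~\ref{lem:lose}.

For (2), let $U\sbq\C\times S$ be a universal analytic set. A relation $Q$ is a state bisimulation exactly when, for all $(s,t)\in Q$, $a\in L$ and $c,c'\in\C$,
\[
U_{c'}\neq S\sm U_c\ \ \vee\ \ \tau_a(s,U_c)=\tau_a(t,U_c)\ \ \vee\ \ \exists x\in U_c\,\exists x'\in U_{c'}\ \bigl((x,x')\in Q\vee(x',x)\in Q\bigr).
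\]
The first two disjuncts are projective. So $\approx$ is the greatest fixed point of a positive formula. For the last assertion, take $\bS_1=\bS_2=\bS_3$ and $s_3=s_2$ in Lemma~\ref{lem:compose}. Together with Lemma~\ref{lem:G}, this gives ${\sim}=G_\ep$.
\end{proof}

\begin{cor}
There is a Borel LMP with the following property. Let $\Phi$ be a standard Borel space of formulas, and let ${\models}\sbq S\times\Phi$ be projective, or merely hyperprojective. Then logical equivalence differs from both $\sim$ and $\approx$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:ind}, the relation $\forall\phi\,(s\models\phi\Leftrightarrow t\models\phi)$ is hyperprojective. Apply Theorem~\ref{th:complexity}(1) to a coinductive set that is not inductive.
\end{proof}

These phenomena do not occur in semicontinuous models, where it is enough to let the logic quantify over labels.

\begin{prop}
Let $S$ be Polish and $L$ compact metrizable. Assume that $(s,a)\mapsto\tau_a(s,D)$ is upper semicontinuous for every closed $D\sbq S$. Then ${\sim}={\approx}$, and this relation is characterized by a countable logic whose formulas define closed sets.
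\end{prop}

\begin{proof}
Let $\mathcal U$ be a countable family of compact subsets of $L$ that includes a neighborhood base at each point. The formulas are $\top$, $\phi\wedge\psi$ and $\langle U\rangle_r\phi$, for $U\in\mathcal U$ and rational $r$. Write $[\phi]$ for the set of states satisfying $\phi$. A state $s$ satisfies $\langle U\rangle_r\phi$ if $\tau_a(s,[\phi])\ge r$ for some $a\in U$. By induction, using compactness of $U$, each $[\phi]$ is both closed and $\approx$-closed.

Let $\theta\colon S\to\C$ be the Borel map that records which formulas hold, and let $E=\{(s,t):\theta(s)=\theta(t)\}$. We have ${\sim}\sbq{\approx}\sbq E$. By semicontinuity, $\tau_a(s,[\phi])\ge r$ holds if and only if $s$ satisfies $\langle U\rangle_r\phi$ for every neighborhood $U\in\mathcal U$ of $a$. The sets $[\phi]$ are closed under finite intersections, so $\theta_*\tau_a(s)=\theta_*\tau_a(t)$ for $(s,t)\in E$. Apply Lemma~\ref{lem:glue} to the three-node tree $S\xrightarrow{\theta}\C\xleftarrow{\theta}S$, with $\Omega=E$. It makes $E$ into an LMP whose projections are zigzag morphisms. Hence $E\sbq{\sim}$.
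\end{proof}

\subsection{Measurability in the label}

The vertex in Definition~\ref{def:bisim} is an arbitrary LMP, so it may depend on the label in any way. Call an LMP \emph{jointly measurable} if each function $(t,a)\mapsto\tau_a(t,Q)$ is $\Sigma\otimes\B(L)$-measurable. Call it \emph{jointly universally measurable} if these functions are measurable for the completion of every finite measure on $\Sigma\otimes\B(L)$. Universal measurability is the requirement placed on kernels in \cite{Edalat} and on policies in \cite{BS}.

\begin{thm}
Allow only jointly universally measurable vertices. Then bisimilarity of Borel LMP is not transitive under the axiom of constructibility, and it is transitive in Solovay's model of ZFC.
\end{thm}

\begin{proof}
Assume constructibility. There are a non-measurable $\Delta^1_2$ set $A_0\sbq[0,1]$ and a coanalytic set $D\sbq[0,1]\times\C$ that projects onto $[0,1]$ and has no uncountable Borel subset \cite[5A]{Mos09}. The set $D$ is null for every atomless finite measure, so all its subsets are universally measurable. Let $A_1=[0,1]\sm A_0$, and choose Borel sets $E_0,E_1,E$ with
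\[
x\in A_l\iff\exists b\,\forall c\ (x,b,c)\in E_l,\qquad(x,a)\notin D\iff\exists b\ (x,a,b)\in E.
\]
Consider the following game of two rounds. From $e_l(x)=(l,x)$, the moves $a,b$ lead to $(l,x,a,b)$. From there, the moves $c,c'$ lead to $\top$ if $(x,a,b)\in E$ or $(x,b,c)\in E_l$, and to $\bot$ otherwise. Since every section $D_x$ is non-empty, $A_l=e_l^{-1}(W)$.

This game has a universally measurable strategy $\beta$. In the second round it is constant. In the first round, for $(x,a)\notin D$, it is a Jankov--von Neumann selector for $E$ \cite[18.1]{Kec}. For $(x,a)\in D$ it is any winning move, if one exists; the values on $D$ do not affect universal measurability. Use this game and strategy in Section~\ref{sec:failure}. The transition probabilities of the two vertices in Lemma~\ref{lem:fail} are restrictions of Borel functions of the state, the label and, for a label $(z,a)$, the value $\beta(z,a)$. So these vertices are jointly universally measurable, and transitivity fails.

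Now work in Solovay's model \cite[Thm.~2]{Sol}. There the continuum hypothesis holds, and every set definable from a real is measurable. Moreover, every relation definable from a real has a Borel selector on almost all of its domain. By the isomorphism theorem for measures \cite[17.41]{Kec}, the last two statements hold for all finite measures on standard Borel spaces.

By Theorem~\ref{th:main}, it suffices to show that two bisimilar Borel LMP have a jointly universally measurable vertex. Let $R=G_\ep$, which projects onto both state spaces. For $(x,a)\in R\times L$, conditions (A1)--(A3) give a coupling of the two transition measures for which $R$ is thick, and hence of full measure. List the finite Borel measures on $X_0\times L$ as $(\eta_\alpha)_{\alpha<\omega_1}$. Choose Borel sets $B_\alpha\sbq R\times L$ with $\eta_\alpha((R\times L)\sm B_\alpha)=0$, and a Borel selector $\pi_\alpha$ of such couplings on each $B_\alpha$. The $B_\alpha$ cover $R\times L$, since Dirac measures occur in the list. Put $\pi(x,a)=\pi_\alpha(x,a)$ for the least $\alpha$ with $(x,a)\in B_\alpha$.

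The map $\pi$ is Borel on each set $\bigcup_{\xi\le\alpha}B_\xi$, so it is universally measurable. Then $(x,a)\mapsto\pi(x,a)(Q)$ is universally measurable for every universally measurable $Q$ \cite[Props.~7.44 and 7.46]{BS}. So $R$, with the $\sigma$-algebra of its universally measurable subsets, is the required vertex.
\end{proof}

For strict joint measurability the situation is different, because the vertex can be made coanalytic. The gluing step is then a version, with the label as a parameter, of the coanalytic semipullbacks of \cite{PST}.

\begin{thm}\label{th:joint}
If two Borel LMP are joined by a span with a jointly measurable vertex, then they are joined by one whose vertex is jointly measurable and coanalytic. This relation is transitive.
\end{thm}

\begin{proof}
Let $f_j\colon\bT\to\bS_j$ ($j=1,2$) be such a span. A product measurable function involves only countably many measurable subsets of $T$. Iterating this observation, we find a countable algebra $\A=\{A_n:n\in\N\}$ of measurable subsets of $T$ such that $f_1,f_2$ are $\sigma(\A)$-measurable and each $(t,a)\mapsto\tau_a(t,A_n)$ is $\sigma(\A)\otimes\B(L)$-measurable. Let $\chi=(\chi_{A_n})_n\colon T\to\C$. By the Doob--Dynkin lemma, there are Borel maps $g_j\colon\C\to S_j$ and $\kappa\colon\C\times L\to\Delta(\C)$ with $f_j=g_j\chi$ and $\kappa(\chi(t),a)=\chi_*\tau_a(t)$. Define
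\begin{align*}
D_0&=\{c:(g_j)_*\kappa(c,a)=\tau_{ja}(g_j(c))\text{ for all }a\in L\text{ and }j=1,2\},\\
D_{n+1}&=\{c\in D_n:\kappa(c,a)(\C\sm D_n)=0\text{ for all }a\in L\}.
\end{align*}
By induction, these sets are coanalytic. They all contain $\chi(T)$, because $\chi(T)$ is thick for each $\kappa(\chi(t),a)$. So $D=\bigcap_nD_n$, with the kernels $\kappa(\cdot,a)$ and the maps $g_j$, is a coanalytic jointly measurable vertex.

Let $D'$, $\kappa'$, $g'_2$, $g'_3$ be obtained in the same way for $\bS_2,\bS_3$. Put $D''=\{(c,c')\in D\times D':g_2(c)=g_2'(c')\}$. Apply Lemma~\ref{lem:glue} to the tree $\C\xrightarrow{g_2}S_2\xleftarrow{g_2'}\C$, with $\Omega=D''\times L$. We obtain couplings of $\kappa(c,a)$ and $\kappa'(c',a)$ that are measurable in $(c,c',a)$ and concentrated on $D''$. Since $D''$ projects onto $D$ and $D'$, it is a jointly measurable vertex for $\bS_1$ and $\bS_3$.
\end{proof}

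\section{Counterexamples}
\label{sec:counter}

We have met two relations whose transitivity is provable in ZFC: the one in Theorem~\ref{th:joint}, and state bisimilarity. Neither agrees with bisimilarity, even for finite horizon. The first one separates states that are related by a Borel state bisimulation.

\begin{exa}
Let $B\sbq\C\times\C$ be a Borel set with all sections $B_a$ non-empty and no Borel uniformization \cite[18.17]{Kec}. Consider the game with one non-terminal position $z$, in which $F(z,a,b)$ is $\top$ if $(a,b)\in B$ and $\bot$ otherwise. In the associated process, $u(z,0)\sim u(z,1)$ by Lemma~\ref{lem:win}. By (K1) and (K2), the pairs
\[
(u(z,0),u(z,1)),\qquad(u(\top,0),u(\top,1)),\qquad(v(z,a,k),v(z,a,k+g_b))\ \text{ for }(a,b)\in B
\]
form a Borel state bisimulation.

Suppose that $u(z,0)\sim u(z,1)$ were witnessed by a jointly measurable vertex. The labels $(z,a)$ would give a Borel family $(\pi_a)_{a\in\C}$ of probability measures on $K_0\times K_1$ such that the set of pairs $(k,k')$ with $v(z,a,k)\approx v(z,a,k')$ is $\pi_a$-thick. For such a pair, let $b=\operatorname{br}(k+k')$. The label $(z,a,b,k[b])$ takes the two states to $u(F(z,a,b),1)$ and $u(F(z,a,b),0)$. Since $\{u(\bot,1)\}$ is $\approx$-closed, $b\in B_a$. So $\operatorname{br}(k+k')\in B_a$ holds $\pi_a$-almost surely, and we obtain a Borel family of probability measures concentrated on the sections $B_a$. Such a family yields a Borel uniformization of $B$ \cite[18.7]{Kec}, a contradiction.
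\end{exa}

State bisimilarity, on the other hand, can identify states that offer different possibilities to a controller. The argument below is the one by which Sabok, Staton, Stein and Wolman \cite{SSSW} proved the privacy equation in quasi-Borel spaces, transferred to LMP.

\begin{exa}
Let $L=\C$, with basic open sets $N_j$. Code the $G_\delta$ subsets of $\C$ by $Y=2^{\N\times\N}$, putting $U_y=\bigcap_n\bigcup\{N_j:y(n,j)=1\}$. Let $y_0$ code $\emptyset$, and let $c(x)$ be a code for $\{x\}$ that is Borel in $x$. Define a Borel LMP on $Y\oplus\{s,t\}$ as follows. A state $y$ moves to $y_0$ under the labels in $U_y$, and enables no others. Under every label, $t$ moves to $y_0$, and $s$ moves to $c(x)$ with $x$ uniformly distributed in $\C$.

A controller who observes the state can make two consecutive moves from $s$ with probability $1$, but only one move from $t$. Also $s\not\sim t$, since a span would relate some $c(x)$ to $y_0$, and these states enable different labels.

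Nevertheless $s\approx t$, because $R=\{(y,y'):U_y=U_{y'}\}\cup\{(s,t)\}$ is a state bisimulation. To see this, it suffices to show that an $R$-closed Borel set $Q$ containing $y_0$ contains $c(x)$ for all but countably many $x$. Otherwise there is a homeomorphic embedding $e$ of $\N^\N$ into $\{x:c(x)\notin Q\}$, whose range is necessarily $G_\delta$. For a tree on $\N$, the image under $e$ of its set of branches has a code that is a Borel function of the tree. The preimage of $Q$ under this function is a Borel set that contains all well-founded trees and no tree with exactly one branch. No such set exists, by a theorem of Becker \cite[35.2]{Kec}.
\end{exa}

\end{document}
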